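\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ns}{non-$\Sigma$}
\newcommand{\oP}{\mathcal P}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfT}{\mathsf T}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\nsMod}{\underline{\mathrm{Mod}}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Ass}{\mathcal A\mathit{ss}}
\newcommand{\Com}{\mathcal C\mathit{om}}
\newcommand{\nsC}{\underline{*}_C}
\newcommand{\nsM}{\underline{*}_M}
\newcommand{\ooo}[2]{\mathbin{{}_{#1}{\circ}_{#2}}}

\title{Modular envelopes of terminal operads via a common cut}
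\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Markl's theorem that the modular envelope of the
terminal \ns\ cyclic operad is the terminal \ns\ modular operad. We show
that two chord diagrams with the same boundary and the same positive genus
admit a {\bf common cut}, which lowers the genus of both by one. The
resulting induction uses no normal form and no topology, and it is the
same for every number of boundary components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The modular envelope of a cyclic operad, introduced in~\cite{markl:loop},
is obtained by freely adjoining contractions. For the associative operad
$\Ass$ it is spanned by the homeomorphism classes of the surfaces of open
string field theory. Chuang and Lazarev~\cite[Theorem~3.7]{CL} obtained
this description from the theory of ribbon graphs, and derived versions
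are due to Costello~\cite{costello} and Giansiracusa~\cite{gian}.
Markl~\cite{markl} reduced the description to a statement about sets: the
\ns\ modular envelope of the terminal \ns\ cyclic operad is again terminal.

We know of three elementary proofs. Doubek~\cite{doubek} assigns a
canonical expression to each surface. He proves that boundaries and
handles can be moved inside such expressions, that the choices made do not
matter, and that each operadic operation is respected. Berger and
Kaufmann~\cite[Section~5]{BK} give a computation with cyclic words close
to the classification of oriented surfaces. Markl~\cite{markl} argues by
induction on the genus. He treats genera $0$, $1$ and $2$ separately, and
then compares two ways of lowering the genus in five configurations, two
for one boundary component and three for several.

Our {\bf aim} is to prove Markl's theorem, stated below as
Theorem~\ref{main}, by an induction in which no such comparison is needed.
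Every element of the envelope is represented by a chord diagram. If a
chord separates two legs $a,b$ of the diagram, one application of the
exchange axiom writes the element as a contraction of an element of lower
genus, whose arity is determined by $a$, $b$ and the original arity
(Lemma~\ref{exchange}). Given two diagrams of the same arity, we insert
auxiliary legs so that \emph{the same} pair $a,b$ is separated in both
(Lemma~\ref{insert}). The induction hypothesis then finishes the proof.

Induction on the genus, and the formulation by a universal property, are
taken from~\cite{markl}. The identity~\eqref{key} appears, for cuts that
start next to an end of the chord, in Doubek's Main Lemma~\cite{doubek}
and in the genus one example of~\cite{markl}. Geometrically it is the
classical cutting and pasting of polygons~\cite{brahana}. The contribution
of this note is the choice of one cut for two diagrams at once. No result
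of these papers is used in the proof.

\subsection*{Notations and conventions}
Operads live in the category of sets, except in Corollary~\ref{linear}.
As in~\cite{markl}, no units and no stability condition are imposed, so
arities with fewer than three elements are allowed. For stable variants
see~\cite{DM}.

Elements of finite sets are called \emph{letters}. A \emph{word} is a
finite, possibly empty, linearly ordered set, and juxtaposition denotes
concatenation of disjoint words. We write $[A]$ for the cyclically ordered
set represented by the word $A$, so that $[AB]=[BA]$.

\section{Multicyclic orders and non-$\Sigma$ modular operads}

This section recalls the definitions of~\cite{markl}. A
\emph{multicyclically ordered set} $\sfS=(C_1,\dots,C_n)$ consists of
$n\ge1$ disjoint, possibly empty, cyclically ordered finite sets, its
\emph{cycles}. An isomorphism is a bijection of the indexing sets together
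with isomorphisms of the corresponding cycles. There are two rules for
removing a pair of letters $u,v$:
\begin{align}
[Au],\ [vB]\ &\longmapsto\ [AB], \label{merge}\\
[uAvB]\ &\longmapsto\ [A],\ [B]. \label{split}
\end{align}
For disjoint $\sfS'\ni u$ and $\sfS''\ni v$, the merging
$\sfS'\ooo uv\sfS''$ is obtained from their union by~\eqref{merge}. For
distinct $u,v\in\sfS$, we define $\xi_{uv}\sfS$ by~\eqref{merge} if $u$
and $v$ lie in different cycles, and by~\eqref{split} otherwise. All other
cycles are left unchanged.

A pair $(\sfS,g)$ with $g\ge0$ is \emph{geometric} if $g-n+1$ is even and
non-negative.

\begin{definition}\label{def}
A \emph{\ns\ modular operad} $\oP$ consists of sets $\oP(\sfS;g)$, which
are functorial for isomorphisms of $\sfS$ and empty unless $(\sfS,g)$ is
geometric, together with compositions and contractions
\begin{align*}
\ooo uv&:\oP(\sfS';g')\times\oP(\sfS'';g'')\to
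  \oP(\sfS'\ooo uv\sfS'';g'+g''),\\
\xi_{uv}=\xi_{vu}&:\oP(\sfS;g)\to\oP(\xi_{uv}\sfS;g+1).
\end{align*}
We call $\sfS$ the \emph{arity} and $g$ the \emph{genus} of an element of
$\oP(\sfS;g)$. The axioms are:
\begin{itemize}
\item[(i)] $x\ooo uv y=y\ooo vu x$;
\item[(ii)] $x\ooo ab(y\ooo cd z)=(x\ooo ab y)\ooo cd z$, for letters
  $b,c$ of $y$;
\item[(iii)] $\xi_{ab}\xi_{cd}\,x=\xi_{cd}\xi_{ab}\,x$;
\item[(iv)] $\xi_{ab}(x\ooo cd y)=\xi_{cd}(x\ooo ab y)$, for letters
  $a,c$ of $x$ and $b,d$ of $y$;
\item[(v)] $(\xi_{cd}\,x)\ooo ab y=\xi_{cd}(x\ooo ab y)$, for letters
  $a,c,d$ of $x$;
\item[(vi)] the compositions commute with isomorphisms;
\item[(vii)] the contractions commute with isomorphisms.
\end{itemize}
\end{definition}

The number $g-n+1$ is additive under compositions, and a contraction
raises it by $0$ or $2$. Hence there is a terminal \ns\ modular operad
$\nsM$, with one point for each geometric pair.

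\begin{remark}\label{renumber}
An isomorphism that is the identity on letters will be called a
\emph{renumbering}. The axioms hold up to the evident renumberings, which
we omit from the notation, as (vi) and (vii) allow. Between sets without
empty cycles there is at most one renumbering. We do not assume that
permutations of empty cycles act trivially on $\oP$.
\end{remark}

A \emph{\ns\ cyclic operad} has components indexed by cyclically ordered
sets, and compositions satisfying (i), (ii) and (vi). The genus $0$ part
$\Box\oP$ of $\oP$ is such an operad. The \emph{\ns\ modular envelope}
$\nsMod$ is the left adjoint of $\Box$. The terminal \ns\ cyclic operad is
$\nsC=\Box\nsM$.

Ordinary modular operads~\cite{GK}, cyclic operads and the envelope $\Mod$
are defined in the same way, with finite sets as arities and without the
geometricity condition. The terminal ordinary operads are denoted by $*_M$
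and $*_C=\Box{*_M}$.

\section{Modular envelopes}

\begin{theorem}[Markl~\cite{markl}]\label{main}
There are isomorphisms
\begin{subequations}
\begin{align}
\Mod(*_C)&\cong *_M, \label{main-a}\\
\nsMod(\nsC)&\cong\nsM. \label{main-b}
\end{align}
\end{subequations}
\end{theorem}

Let $\Span$ denote the linear span over a commutative ring. Recall that
$\Com=\Span(*_C)$, that $\underline{\Ass}=\Span(\nsC)$, and that $\Ass(S)$
is spanned by the cyclic orders on~$S$.

\begin{corollary}[\cite{CL,doubek,markl:loop,markl}]\label{linear}
One has $\Mod(\Com)\cong\Span(*_M)$ and
$\nsMod(\underline{\Ass})\cong\Span(\nsM)$. The module $\Mod(\Ass)(S;g)$
has as a basis the multicyclic orders $\sfS$ on $S$, up to renumbering,
for which $(\sfS,g)$ is geometric. The operations are given
by~\eqref{merge} and~\eqref{split}.
\end{corollary}

\begin{proof}
A morphism out of a linear span is a morphism of $\mathtt{Set}$-operads
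into the underlying sets, taken in geometric arities in the \ns\ case.
This gives the first two claims. For an ordinary linear modular operad
$\oP$, define a \ns\ operad by $\Des\oP(\sfS;g):=\oP(S;g)$ for geometric
$(\sfS,g)$, where $S$ is the set of letters of $\sfS$. Morphisms
$\Ass\to\Box\oP$ are the same as morphisms $\nsC\to\Box\Des\oP$.
By~\eqref{main-b} these are the same as morphisms $\nsM\to\Des\oP$, that
is, as morphisms to $\oP$ from the operad described in the corollary.
\end{proof}

We turn to the proof of Theorem~\ref{main}. Fix a \ns\ modular operad
$\oP$ and a morphism $\varsigma:\nsC\to\Box\oP$. This is a family of
elements $\varsigma[W]\in\oP([W];0)$, compatible with renaming of letters,
such that
\begin{equation}\label{disc}
\varsigma[Au]\ooo uv\varsigma[vB]=\varsigma[AB].
\end{equation}
The isomorphism~\eqref{main-b} says that $\varsigma$ always has a unique
extension $\nsM\to\oP$.

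\begin{definition}
A \emph{diagram} $D$ is a cyclically ordered set $[W]$ with $g\ge0$
disjoint pairs of letters $\{u_1,v_1\},\dots,\{u_g,v_g\}$, called
\emph{chords}. The remaining letters are the \emph{legs}. The \emph{value}
of $D$ is
\[
\xi_{u_1v_1}\cdots\xi_{u_gv_g}\,\varsigma[W].
\]
We say that $D$ \emph{represents} $x\in\oP(\sfS;g)$ if $x$ is the image of
this value under a renumbering. If $\{u,v\}$ is a chord and $[W]=[uAvB]$,
then $A$ and $B$ are the two \emph{sides} of the chord, and the chord
\emph{separates} the legs in $A$ from the legs in $B$.
\end{definition}

By (iii) and (vii), neither the order of the chords nor the names of their
ends affect which elements a diagram represents.

\begin{lemma}\label{closed}
The elements represented by diagrams form a suboperad of $\oP$. It has at
least one element in $\oP(\sfS;g)$ for each geometric $(\sfS,g)$.
\end{lemma}

\begin{proof}
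An isomorphism renames the legs, by (vii), and a contraction adds a chord.
To compose two values, give the ends of the chords distinct names, move
all contractions to the outside by (i) and (v), and apply~\eqref{disc}.

The second claim follows by induction on $g$. If $g=0$, then $\sfS$ is a
single cycle and we take the diagram without chords. If $g>0$, then
$\sfS=\xi_{pq}\sfT$ with $(\sfT,g-1)$ geometric. Indeed, we replace two
cycles $[A],[B]$ of $\sfS$ by $[pAqB]$ or, if $\sfS=[A]$ and hence
$g\ge2$, we take $\sfT=([Ap],[q])$.
\end{proof}

The theorem rests on the following uniqueness statement.

\begin{proposition}\label{unique}
At most one element of $\oP(\sfS;g)$ is represented by a diagram.
\end{proposition}

\begin{proof}[Proof of~\eqref{main-b}, assuming Proposition~\ref{unique}]
For geometric $(\sfS,g)$, let $\varpi(\sfS;g)$ be the only element of
$\oP(\sfS;g)$ represented by a diagram. By Lemma~\ref{closed}, these
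elements exist and are closed under all operations, so they form a
morphism $\varpi:\nsM\to\oP$ extending $\varsigma$. The same lemma,
applied to $\nsM$, shows that every point of $\nsM$ is represented by a
diagram. Any extension of $\varsigma$ sends that point to an element
represented by the same diagram, and therefore equals $\varpi$.
\end{proof}

\begin{proof}[Proof of~\eqref{main-a}]
Repeat the above with finite sets in place of cyclically ordered ones. The
first part of Lemma~\ref{closed} has the same proof, and a diagram with
legs $S$ and $g$ chords exists for every $(S,g)$. Two such diagrams differ
only in the names of the ends of their chords, so they have the same
value. Thus Proposition~\ref{unique} holds as well, and we conclude as
before.
\end{proof}

To prove Proposition~\ref{unique} we need two lemmas. The first lets us
add legs. For new letters $c,c'$ put
$\delta(y):=y\ooo c{c'}\varsigma[c']$. On arities, $\delta$ erases the
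letter $c$. Let $D$ represent $x\in\oP(\sfS;g)$. A \emph{lift} of $(D,x)$
is a diagram $D^+$, obtained from $D$ by inserting $c$ as a leg, together
with an element $x^+$ that is represented by $D^+$ and satisfies
$\delta(x^+)=x$. The arity of $x^+$ is then $\sfS$ with $c$ inserted into
one of its cycles.

\begin{lemma}\label{insert}
There is a lift of $(D,x)$ with $c$
\begin{itemize}
\item[(a)] at any prescribed place of $D$, or
\item[(b)] at any prescribed place of any cycle of $\sfS$, empty cycles
  included.
\end{itemize}
\end{lemma}

\begin{proof}
Wherever $c$ is inserted, $\delta\varsigma[W^+]=\varsigma[W]$
by~\eqref{disc}, and $\delta$ commutes with the contractions by~(v). So
$\delta$ takes the value of $D^+$ to the value of $D$. Renumbering the
cycles of both values in the same way gives (a).

A letter inserted anywhere in the right-hand side of~\eqref{merge}
or~\eqref{split} may be regarded as inserted into $A$ or $B$, and so comes
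from the left-hand side. Hence every insertion into $\xi_{uv}\sfT$ is
induced by an insertion into $\sfT$. Going back through the $g$
contractions, we find a place of $D$ that induces the prescribed place of
$\sfS$. Now (b) follows from~(a).
\end{proof}

The second lemma lowers the genus. For distinct letters $a,b$ of $\sfS$
and new letters $p,q$, define $\sfS_{ab}$ by making whichever of the
replacements
\[
[aAbB]\ \longmapsto\ [paA],\ [qbB]
\qquad\text{or}\qquad
[aA],\ [bB]\ \longmapsto\ [paAqbB]
\]
applies. By~\eqref{merge} and~\eqref{split}, $\xi_{pq}$ reverses these
replacements. Thus $\sfS_{ab}$ is, up to renumbering, the only $\sfT$ such
that $\xi_{pq}\sfT=\sfS$, the letter $p$ immediately precedes $a$, and the
letter $q$ immediately precedes~$b$.

\begin{lemma}\label{exchange}
Let $D$ represent $x\in\oP(\sfS;g)$, where $\sfS$ has no empty cycles.
Assume that a chord of $D$ separates the legs $a$ and $b$. Then
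$x=\xi_{pq}\,y$ for some $y\in\oP(\sfS_{ab};g-1)$ represented by a
diagram.
\end{lemma}

\begin{proof}
Write $[W]=[aXbY]$. The chord has one end $u$ in $X$ and the other end $v$
in~$Y$. By~\eqref{disc} and (iv),
\begin{equation}\label{key}
\xi_{uv}\,\varsigma[W]
=\xi_{uv}\big(\varsigma[paX]\ooo pq\varsigma[qbY]\big)
=\xi_{pq}\big(\varsigma[paX]\ooo uv\varsigma[qbY]\big)
=\xi_{pq}\,\varsigma[W'],
\end{equation}
where $[W']=[paX]\ooo uv[qbY]$. Contract the other $g-1$ chords and move
$\xi_{pq}$ to the outside by (iii). We get $x=\xi_{pq}\,y$, where $y$ is
the value of $[W']$ with these $g-1$ chords.

The rules~\eqref{merge} and~\eqref{split} keep two consecutive letters
consecutive unless they remove one of them. So $p$ immediately precedes
$a$, and $q$ immediately precedes $b$, in the arity of $y$. This arity is
therefore $\sfS_{ab}$. As there are no empty cycles, all renumberings
involved are unique.
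\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Let $D_1$ and $D_2$ represent $x_1,x_2\in\oP(\sfS;g)$. We show that
$x_1=x_2$ by induction on $g$, for all $\sfS$ simultaneously. If $g=0$,
both elements equal $\varsigma(\sfS)$. Let $g>0$, and choose a chord $e_1$
of $D_1$ and a chord $e_2$ of~$D_2$.

By Lemma~\ref{insert}, we may insert a new leg at any place of $\sfS$, of
$D_1$ or of $D_2$, and choose the two lifts so that $x_1^+$ and $x_2^+$
have the same arity. Since $x_i=\delta(x_i^+)$, it suffices to prove that
$x_1^+=x_2^+$. So we are free to add legs in this way, and doing so does
not change $g$.

First insert a leg into each empty cycle of $\sfS$. Next insert legs $a$
and $b$ on opposite sides of $e_1$ in $D_1$. If they land on the same side
of $e_2$ in $D_2$, insert a leg $c$ on the other side of $e_2$. Then $c$
is separated by $e_2$ from both $a$ and $b$, and by $e_1$ from one of
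them. In either event we obtain two legs, which we call $a$ and $b$ from
now on, that are separated by $e_1$ in $D_1$ and by $e_2$ in $D_2$.

Lemma~\ref{exchange} gives $x_1=\xi_{pq}\,y_1$ and $x_2=\xi_{pq}\,y_2$,
where $y_1$ and $y_2$ are represented by diagrams and lie in the same set
$\oP(\sfS_{ab};g-1)$. By induction $y_1=y_2$, hence $x_1=x_2$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{The surface picture}

Nothing in this section is needed for the proof. A diagram describes a
disc with marked boundary intervals, glued in pairs along the chords. The
arity $\sfS$ records the boundary of the resulting surface, and
$\frac12(g-n+1)$ is its topological genus. An arc in the disc that starts
just before $a$ and ends just before $b$ is non-separating exactly when
some chord separates $a$ from $b$. Cutting along it produces the boundary
$\sfS_{ab}$.

The proof thus finds, on two surfaces with the same invariants,
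non-separating arcs with matching endpoints, and cuts along both. That
such arcs correspond under a homeomorphism is an instance of the change of
coordinates principle~\cite[Section~1.3]{FM}. This principle is usually
deduced from the classification of surfaces. Here its role is played by
the induction hypothesis.

\begin{example}
The diagrams $[1\,2\,u\,s\,v\,t]$ and $[2\,1\,u\,s\,v\,t]$, with chords
$\{u,v\}$ and $\{s,t\}$, both have arity $[1\,2]$. The equality of their
values says that a handle can be moved past a leg, which is a separate
lemma in~\cite{doubek}. Insert legs $a$ and $b$ to get
\[
[1\,b\,2\,u\,a\,s\,v\,t]\quad\text{and}\quad[2\,a\,1\,u\,b\,s\,v\,t].
\]
Both have arity $[a\,1\,b\,2]$, and in both the chord $\{u,v\}$ separates
$a$ from $b$. Lemma~\ref{exchange} replaces them by
\[
[t\,1\,p\,a\,s\,q\,b\,2]\quad\text{and}\quad[p\,a\,1\,t\,2\,q\,b\,s],
\]
with the single chord $\{s,t\}$ and the common arity
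$([p\,a\,1],[q\,b\,2])$. This chord separates $p$ from $q$ in both. A
second application of the lemma, with new letters $p',q'$, turns each of
them into the same diagram $[p'\,p\,a\,1\,q'\,q\,b\,2]$ without chords.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK}
C.~Berger and R.M.~Kaufmann.
\newblock Trees, graphs and aggregates: a categorical perspective on
combinatorial surface topology, geometry, and algebra.
\newblock arXiv:2201.10537.

\bibitem{brahana}
H.R.~Brahana.
\newblock Systems of circuits on two-dimensional manifolds.
\newblock {\em Ann. of Math. (2)}, 23:144--168, 1921.

\bibitem{CL}
J.~Chuang and A.~Lazarev.
\newblock Dual Feynman transform for modular operads.
\newblock arXiv:0704.2561.

\bibitem{costello}
K.~Costello.
\newblock The A-infinity operad and the moduli space of curves.
\newblock arXiv:math/0402015.

\bibitem{doubek}
M.~Doubek.
\newblock The modular envelope of the cyclic operad $\Ass$.
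\newblock arXiv:1312.5501.

\bibitem{DM}
M.~Doubek and M.~Markl.
\newblock Open-closed modular operads, the Cardy condition and string
field theory.
\newblock {\em J. Noncommut. Geom.}, 12:1359--1424, 2018.

\bibitem{FM}
B.~Farb and D.~Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

\bibitem{GK}
E.~Getzler and M.M.~Kapranov.
\newblock Modular operads.
\newblock {\em Compositio Math.}, 110:65--126, 1998.

\bibitem{gian}
J.~Giansiracusa.
\newblock The framed little 2-discs operad and diffeomorphisms of
handlebodies.
\newblock arXiv:1008.3272.

\bibitem{markl:loop}
M.~Markl.
\newblock Loop homotopy algebras in closed string field theory.
\newblock {\em Comm. Math. Phys.}, 221:367--384, 2001.

\bibitem{markl}
M.~Markl.
\newblock Modular envelopes, OSFT and nonsymmetric (non-$\Sigma$) modular
operads.
\newblock {\em J. Noncommut. Geom.}, 10:775--809, 2016. arXiv:1410.3414.

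\end{thebibliography}

\end{document}
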